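\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\nat}{\mathbb N}
\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\rr}{\mathbb R}
\newcommand{\mco}{\mathcal O}
\newcommand{\mfm}{\mathfrak m}
\newcommand{\mg}[1]{#1^{\times}}
\newcommand{\sq}[1]{#1^{\times 2}}
\newcommand{\wt}{\widetilde}
\newcommand{\vf}{\varphi}
\newcommand{\car}{\mathsf{char}}
\newcommand{\trdeg}{\mathsf{trdeg}}
\newcommand{\Mat}{\mathsf{M}}
\newcommand{\GL}{\mathsf{GL}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
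\newtheorem{lem}[equation]{Lemma}
\newtheorem{qu}[equation]{Question}

\title[Pythagoras numbers over henselian fields]{An elementary approach to Pythagoras numbers of function fields over henselian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11E81, 12D15, 12J10}
\keywords{Sums of squares, function field, henselian valuation, quaternion algebra, local-global principle}

\begin{document}

\begin{abstract}
Becher, Daans, Grimm, Manzano Flores and Zaninelli have shown that bounds on the Pythagoras numbers of function fields in one variable transfer between a nondyadic henselian valued field and its residue field. Their proof rests on Mehmeti's local-global principle, which is obtained by patching on Berkovich curves. We give a short proof of their theorem, for arbitrary value groups, that uses only textbook facts. The valuation which detects the anisotropy of a quadratic form is defined by an explicit formula, on a maximal algebraic extension over which the form stays anisotropic.
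\end{abstract}

\maketitle

\section{Introduction}

In 1934, Ernst Witt \cite{Wit34} proved that two squares suffice to write any sum of squares in a function field in one variable over $\rr$. Over a number field, five squares suffice. This was shown for the rational function field by Yves Pourchet \cite{Pou71} in 1971, and in general by Olivier Benoist \cite{Ben25} in 2025. This article is about lifting such bounds along a henselian valuation.

Let $K$ be a field of characteristic different from $2$. Its \emph{Pythagoras number} $p(K)\in\nat\cup\{\infty\}$ is the least number of squares that suffices to write all sums of squares in $K$. Its \emph{level} $s(K)$ is the least number of squares with sum $-1$. If there is no such sum, then $s(K)=\infty$ and $K$ is called \emph{real}. Following \cite{BGVG14} and \cite{BDGMZ}, we put $p'(K)=p(K)$ if $K$ is real and $p'(K)=s(K)+1$ otherwise, and we write $\wt p(K)$ for the supremum of $p'(F)$ over all function fields in one variable $F/K$.

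Our aim is a simple proof of the following result of Karim Johannes Becher, Nicolas Daans, David Grimm, Gonzalo Manzano Flores and Marco Zaninelli \cite[Theorems 1.4 \& 5.8]{BDGMZ}.

\begin{thm}[Theorem \ref{T:equality}, Corollary \ref{C:bound}]\label{T:main}
Let $(K,v)$ be a henselian valued field whose residue field $Kv$ does not have characteristic $2$. Then
\[\wt p(K)=\wt p(Kv).\]
In particular, a number $d\in\nat$ which is not a power of $2$ bounds the Pythagoras numbers of all function fields in one variable over $K$ precisely when it does so over $Kv$.
\end{thm}

In \cite{BDGMZ}, this is the key to showing that $p(K(X))=2$ implies $p(F)\leq 5$ for all function fields in one variable $F/K$.

For complete discrete valuations, Theorem \ref{T:main} is due to Becher, Grimm and Jan Van Geel \cite[Theorem 6.8]{BGVG14}. They used the local-global principle for isotropy from \cite{CTPS12}, which depends on field patching \cite{HH10,HHK09} and on resolution of singularities for surfaces. The proof of the general case in \cite{BDGMZ} is a reduction to the local-global principle of Vler\"e Mehmeti \cite{Meh19}. This in turn requires the construction of special covers of Berkovich curves and a factorisation theorem for rational linear algebraic groups. Recent work applies these principles \cite{AB26}, refines them \cite{BGG26}, or obtains related ones for smooth relative curves by deformation theory \cite{BS26}. We know of no earlier proof of Theorem \ref{T:main} that is independent of \cite{Meh19}.

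The proof given here needs no geometry of curves and quotes no local-global principle. In the essential case, $v$ has rank $1$, and we are given a certain anisotropic form $\vf$ over a function field in one variable $F/K$. We pass to a maximal algebraic extension $L/F$ over which $\vf$ is anisotropic, and we make two observations. First, if $a,b\in L$ and $ab$ lies in the maximal ideal $\mfm_v$ of $v$, then $1+a$ or $1+b$ is a square in $L$. This comes down to a statement on quaternion algebras, which follows from the factorisation of a single matrix of Laurent series (Section \ref{S:quat}). Second, a few identities then show that
\[\{x\in L\mid 1+\mfm_vx\subseteq\sq L\}\]
is a valuation ring of $L$ in which all units with residue $1$ are squares (Section \ref{S:lgp}). Hence sums of squares in $L$ are controlled by the residue field of this ring, which has transcendence degree at most $1$ over $Kv$.

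Several ingredients come from earlier work. Lemma \ref{L:factor} is an ultrametric form of Birkhoff's factorisation \cite{Bir13}. We use it as in the patching of vector spaces by David Harbater and Julia Hartmann \cite{HH10}, and this one linear step is all that remains of patching. Our choice of radius corresponds to the use of points of type $3$ in \cite{Meh19}. The descent from the completion and the reduction to rank $1$ follow \cite{BDGMZ}, in a form that is shorter because we work in characteristic $0$. The idea of recovering a valuation from the square classes of elements $1+x$ belongs to the theory of rigid elements \cite{War81,AEJ87}. What seems to be new is the criterion in Proposition \ref{P:valuation} and its use, through Lemma \ref{L:quat}, in place of covers of the curve.

\section{Preliminaries}

All fields, including residue fields, are assumed to have characteristic different from $2$. The valuation ring, its maximal ideal, the residue field and the value group of a valued field $(K,v)$ are written $\mco_v$, $\mfm_v$, $Kv$ and $vK$. Besides Hensel's Lemma and the Gauss extension, we need the following facts from \cite[Chap.~3--5]{EP05}.

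\begin{enumerate}[(V1)]
\item A henselian valuation has a unique extension to any algebraic field extension. This extension is henselian, and so is the restriction to any relatively algebraically closed subfield. Every valued field has a henselian algebraic extension with the same residue field.
\item Any extension of valued fields $(L,w)/(K,v)$ satisfies $[Lw:Kv]\leq[L:K]$ and
$\trdeg(Lw/Kv)+\dim_\qq(\qq\otimes(wL/vK))\leq\trdeg(L/K)$.
\item The rank of $v$ is at most $\dim_\qq(\qq\otimes vK)$. A henselian valuation $v$ of finite rank is a composition of finitely many henselian valuations of rank $1$, whose value groups are subquotients of $vK$.
\end{enumerate}

From quadratic form theory we need the following; see \cite[Chap.~III, VII \& XI]{Lam05}.

\begin{enumerate}[(Q1)]
\item The quaternion algebra $(\alpha,\beta)_K$ is split if and only if $\la-\alpha,-\beta,\alpha\beta\ra$ is isotropic, if and only if $\la1,-\alpha,-\beta,\alpha\beta\ra$ is isotropic. Otherwise it is a division algebra.
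\item An anisotropic form over $K$ which becomes isotropic over $K(\sqrt\delta)$ has a subform similar to $\la1,-\delta\ra$.
\item An anisotropic form over $K$ stays anisotropic over $K(X)$ and over every extension of odd degree (Springer).
\item The level of a nonreal field is a power of $2$ (Pfister).
\end{enumerate}

The identity $4x=(x+1)^2-(x-1)^2$ shows that $p(K)\leq p'(K)$. The three lemmas below are well known, and we prove them for completeness.

\begin{lem}\label{L:witness}
Let $F$ be a field and $d\in\nat$ with $p'(F)>d\geq1$. There is an anisotropic form $\vf$ over $F$ containing $d\times\la1\ra$ such that $p'(L)>d$ for every extension $L/F$ over which $\vf$ stays anisotropic.
\end{lem}
\begin{proof}
If $F$ is nonreal, take $\vf=d\times\la1\ra$, which is anisotropic over $L$ exactly when $s(L)\geq d$. If $F$ is real, take $\vf=d\times\la1\ra\perp\la-f\ra$, where $f$ is a sum of squares in $F$ but not a sum of $d$ squares.
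\end{proof}

\begin{lem}\label{L:union}
If a field $L$ is the directed union of subfields $L_i$, then we have $p'(L)\leq\sup_ip'(L_i)$. If $L/K$ is any extension with $\trdeg(L/K)\leq1$, then $p'(L)\leq\wt p(K)$.
\end{lem}
\begin{proof}
Any expression of an element of $L$ as a sum of squares takes place in some $L_i$. We apply this to all sums of squares if $L$ is real, and to $-1$ otherwise, and obtain the first claim. The second claim follows when $\trdeg(L/K)=1$. If $L/K$ is algebraic, then $p'(L)\leq p'(L(X))\leq\wt p(K)$, by Lemma \ref{L:witness} and (Q3).
\end{proof}

The hypothesis of the next lemma holds in particular for henselian valuations.

\begin{lem}\label{L:residue}
Let $(L,w)$ be a valued field with $1+\mfm_w\subseteq\sq L$. Then we have $s(L)=s(Lw)$ and $p'(L)=p'(Lw)$.
\end{lem}
\begin{proof}
A form $\la u_1,\dots,u_n\ra$ with $u_i\in\mg{\mco}_w$ is isotropic over $L$ if and only if its reduction is isotropic over $Lw$. Indeed, a zero over $L$ can be scaled to have a nonzero reduction. Conversely, if $\sum_iu_ix_i^2\in\mfm_w$ with $x_i\in\mco_w$ and, say, $x_1\in\mg{\mco}_w$, then $-\sum_{i>1}u_ix_i^2\in u_1x_1^2(1+\mfm_w)\subseteq u_1\sq L$.

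Hence $s(L)=s(Lw)$, and we may assume that both fields are real. By considering $n\times\la1\ra\perp\la-u\ra$, we see that a unit $u$ is a sum of $n$ squares if and only if its residue is. Moreover, as $Lw$ is real, a nonzero sum of squares in $L$ becomes a unit on division by a summand of least value. Thus $p(L)=p(Lw)$.
\end{proof}

\section{Quaternion algebras with two splitting fields}\label{S:quat}

The goal of this section is the splitting criterion in Proposition \ref{P:split}. We begin by showing how quaternion algebras arise from forms of arbitrary dimension.

\begin{lem}\label{L:quat}
Let $\vf$ be an anisotropic form of dimension at least $3$ over a field $L$. Let $u_1,u_2\in\mg L$ be such that $\vf$ is isotropic over $L(\sqrt{u_1})$ and over $L(\sqrt{u_2})$. Then there exist an extension $L'/L$ of degree at most $2$ and a quaternion division algebra over $L'$ which is split by $L'(\sqrt{u_1})$ and by $L'(\sqrt{u_2})$.
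\end{lem}
\begin{proof}
For $i=1,2$, choose an isotropic vector $x_i+\sqrt{u_i}\,y_i$ with $x_i,y_i$ defined over $L$. Let $\psi$ be the restriction of $\vf$ to a subspace of dimension $3$ or $4$ containing $x_1,y_1,x_2,y_2$. Then $\psi$ is anisotropic over $L$ and isotropic over both fields $L(\sqrt{u_i})$.

If $\dim\psi=3$, then $\psi$ is similar to a form $\la-\alpha,-\beta,\alpha\beta\ra$, and we take $L'=L$. If $\dim\psi=4$, we take $L'=L(\sqrt\delta)$, where $\delta$ is the determinant of $\psi$, so that $\psi_{L'}$ is similar to a form $\la1,-\alpha,-\beta,\alpha\beta\ra$. This form is anisotropic: otherwise (Q2) would give $\psi\simeq c\la1,-\delta\ra\perp\psi'$ with $\psi'$ binary of determinant $-1$, hence isotropic. In both cases $(\alpha,\beta)_{L'}$ is as required, by (Q1).
\end{proof}

Let $C$ be a field which is complete for an ultrametric absolute value $|\cdot|$, and let $r$ be a positive real number with $r^j\notin|\mg C|$ for all integers $j\geq1$. The ring
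\[R=\Big\{\sum_{i\in\zz}c_it^i\ \Big|\ c_i\in C,\ |c_i|r^i\to0\mbox{ for }i\to\pm\infty\Big\}\]
is complete for the submultiplicative ultrametric norm $\|\sum c_it^i\|=\max_i|c_i|r^i$. We extend the norm to matrices by taking the maximum over the entries. By the geometric series, $1-e$ is invertible for any square matrix $e$ with $\|e\|<1$.

By the choice of $r$, a nonzero element of $R$ has a unique term $ct^i$ of largest norm, so it equals $ct^i(1-e)$ with $\|e\|<1$. Thus $R$ is a field. Let $R_+$ and $R_-$ be the closed subrings of series involving only exponents $i\geq0$ and $i\leq0$, respectively, and let $E_+,E_-\subseteq R$ be their fraction fields. Both contain $C(t)$.

\begin{lem}\label{L:factor}
For every $g\in\GL_m(R)$ there exists $h\in\GL_m(E_+)$ such that $gh\in\GL_m(E_-)$. Furthermore, $E_+\cap E_-=C(t)$.
\end{lem}
\begin{proof}
We approximate $g^{-1}$ by a matrix of Laurent polynomials and obtain $P\in\Mat_m(C[t])$ and $N\in\nat$ with $gP=t^N(1-e)$ and $\|e\|<1$. For $y\in\Mat_m(R)$, let $y_+$ be obtained from $y$ by deleting all terms with negative exponent. The map $x\mapsto1+(ex)_+$ is a contraction of $\Mat_m(R_+)$. Its fixed point $x$ satisfies $\|x\|\leq1$ and hence $\|x-1\|<1$, so it is invertible over $R$. Put $h=Px\in\Mat_m(R_+)$. Then $gh=t^N(1-e)x$ is invertible, and
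\[gh=t^N\big(1+(ex)_+-ex\big)\in t^N\Mat_m(R_-).\]
This proves the first claim.

Note that $R_+\cap t^NR_-\subseteq C[t]$ for all $N\in\nat$. Hence the above, applied with $m=1$ to $g\in R_+\setminus\{0\}$, shows that $g$ divides a nonzero polynomial in $R_+$. So every element of $E_+$ has the form $z/f$ with $z\in R_+$ and $f\in C[t]$. Replacing $(t,r)$ by $(t^{-1},r^{-1})$ gives the same for $E_-$, $R_-$ and $C[t^{-1}]$. Thus, for $y\in E_+\cap E_-$, there exist $f\in C[t]\setminus\{0\}$ and $N\in\nat$ with $fy\in R_+\cap t^NR_-\subseteq C[t]$.
\end{proof}

To descend from a completion, we use the following standard fact; compare \cite[Lemma 4.1]{BDGMZ}.

\begin{lem}\label{L:special}
Let $K$ be a henselian rank-$1$ valued field of characteristic $0$ with completion $C$. Every finitely generated $K$-subalgebra $A$ of $C$ admits a $K$-algebra homomorphism $A\to K$.
\end{lem}
\begin{proof}
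By the Primitive Element Theorem, $A\subseteq K[x,y,g(x)^{-1}]$, where the tuple $x\in C^n$ is algebraically independent over $K$, $g$ is a nonzero polynomial over $K$, and $y\in C$ has a monic minimal polynomial $P(x,Y)\in K[x][Y]$ over $K(x)$. The root $y$ is simple. Hence, for $x'\in K^n$ close enough to $x$, we have $g(x')\neq0$, and Hensel's Lemma gives a root $y'\in C$ of $P(x',Y)$.

Let $y''$ be a conjugate of $y'$ over $K$. As $K$ is henselian, $|y''-c|=|y'-c|$ for all $c\in K$. Since $|y'-c|$ can be made arbitrarily small, $y''=y'$. Therefore $y'\in K$, and $(x,y)\mapsto(x',y')$ defines the desired homomorphism.
\end{proof}

\begin{prop}\label{P:split}
Let $(K,v)$ be henselian of rank $1$, with $vK$ countable and $\car(Kv)=0$. Let $\pi\in\mfm_v$, let $F$ be an algebraic extension of the rational function field $K(t)$, and let $Q$ be a quaternion algebra over $F$. If $Q$ is split by $F(\sqrt{1+t})$ and by $F(\sqrt{1+\pi t^{-1}})$, then $Q$ is split.
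\end{prop}
\begin{proof}
The algebra and its two splittings are defined over a finite extension of $K(t)$, so we may assume that $n=[F:K(t)]$ is finite. Then $\dim_{K(t)}Q=4n$. We will construct a $Q$-module of dimension $2n$ over $K(t)$, which shows that $Q$ is not a division algebra.

Let $C$ be the completion of $K$. Since $|\mg C|$ is countable, we can choose $r$ as above with $|\pi|<r<1$. Then $\|t\|<1$ and $\|\pi t^{-1}\|<1$. By the binomial series, $1+t$ is a square in $R_+$ and $1+\pi t^{-1}$ is a square in $R_-$. Hence each of the commutative $F$-algebras $B_\pm=F\otimes_{K(t)}E_\pm$ contains a splitting field of $Q$, and so
\[Q\otimes_{K(t)}E_\pm\simeq Q\otimes_FB_\pm\simeq\Mat_2(B_\pm).\]
The action on columns of length $2$ yields $K(t)$-algebra homomorphisms
\[\rho_\pm:Q\to\Mat_{2n}(E_\pm)\]
such that $\rho_\pm\oplus\rho_\pm$ is the regular representation of $Q$, extended to $E_\pm$. Over $R$ we therefore have $\rho_+\oplus\rho_+\simeq\rho_-\oplus\rho_-$. By the Krull--Schmidt Theorem, it follows that $\rho_-=g\rho_+g^{-1}$ for some $g\in\GL_{2n}(R)$. With $h$ as in Lemma \ref{L:factor}, the homomorphism
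\[\rho=h^{-1}\rho_+h=(gh)^{-1}\rho_-(gh)\]
takes values in $\Mat_{2n}(E_+\cap E_-)=\Mat_{2n}(C(t))$.

Fix a $K(t)$-basis of $Q$ and write the entries of its images under $\rho$ as fractions of polynomials with monic denominators. Let $A\subseteq C$ be the $K$-algebra generated by the coefficients that occur, and let $A'$ be the localisation of $A[t]$ at the monic polynomials. Then $\rho(Q)\subseteq\Mat_{2n}(A')$. A homomorphism $A\to K$ as in Lemma \ref{L:special} extends to a $K(t)$-algebra homomorphism $A'\to K(t)$. We obtain a $K(t)$-algebra homomorphism $Q\to\Mat_{2n}(K(t))$, as desired.
\end{proof}

\section{A local-global principle via squares}\label{S:lgp}

We now construct the valuation. The following criterion involves no hypothesis on ranks or transcendence degrees.

\begin{prop}\label{P:valuation}
Let $(K,v)$ be a valued field such that every element of $\mfm_v$ is a product of two elements of $\mfm_v$. Let $L/K$ be a field extension with $-1\notin\sq L$ such that, for all $a,b\in L$,
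\begin{equation}\tag{$\ast$}
ab\in\mfm_v\quad\Longrightarrow\quad1+a\in\sq L\ \mbox{ or }\ 1+b\in\sq L.
\end{equation}
Then $W=\{x\in L\mid1+\mfm_vx\subseteq\sq L\}$ is the valuation ring of an extension $w$ of $v$ to $L$, and $1+\mfm_w\subseteq\sq L$.
\end{prop}
\begin{proof}
Put $S=\sq L$. Taking $a=-1$ in $(\ast)$ shows that $1+\mfm_v\subseteq S$. Since $0\notin S$, we get $W\cap K=\mco_v$. Clearly $\mco_vW\subseteq W$.

Consider $x\in L\setminus W$ and choose $\mu\in\mfm_v$ with $1+\mu x\notin S$. By $(\ast)$, applied with $a=\mu x$ and $b\in\mco_vx^{-1}$, we obtain that
\begin{equation}\label{E:inverse}
x^{-1}\in W\quad\mbox{and}\quad1+x^{-1}\in S\qquad\mbox{for all }x\in L\setminus W.
\end{equation}
Hence all claims follow once we know that $W$ is a ring.

\emph{Sums.} Let $x,y\in W\setminus\{0\}$ and $\mu\in\mfm_v\setminus\{0\}$. We have to show that $1+\mu(x+y)\in S$. By \eqref{E:inverse} and symmetry, we may assume that $x/y\in W$. Write $\mu=\pi\pi'$ with $\pi,\pi'\in\mfm_v$. As $-1\notin S$, we can achieve that $\pi'y\notin S$ by changing the signs of both factors if necessary. Set
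\[f=1+\frac{\mu}{1-\pi}\,x\ \in S\qquad\mbox{and}\qquad g=\mu y\Big(1-\frac{\pi}{1-\pi}\cdot\frac xy\Big)\ \in\mu yS.\]
Then
\[f+g=1+\mu(x+y)\qquad\mbox{and}\qquad\pi f+g=\pi(1+\pi'y)\in\pi S.\]
The second equation shows that $1+\pi f/g$ lies in $(\pi'y)^{-1}S$, and hence not in $S$. Now $(\ast)$, applied with $a=\pi f/g$ and $b=g/f$, gives $1+g/f\in S$. Thus $f+g\in S$, as required.

\emph{Products.} We use a variant of Hua's identity. Let $x\in W$ and $\pi\in\mfm_v$. Then $x/(1+\pi x)\in W$, because
\[1+\frac{\mu x}{1+\pi x}=\frac{1+(\pi+\mu)x}{1+\pi x}\in S\qquad\mbox{for all }\mu\in\mfm_v.\]
Using this three times, along with $2\in\mg{\mco}_v$, we find that $W$ contains
\[z=\frac12\Big(\frac x{1-\pi x}-\frac x{1+\pi x}\Big)=\frac{\pi x^2}{1-\pi^2x^2}\qquad\mbox{and}\qquad\frac z{1+\pi z}=\pi x^2.\]
Hence $1+\pi'\pi x^2\in S$ for all $\pi,\pi'\in\mfm_v$, which means that $x^2\in W$. Since $2xy=(x+y)^2-x^2-y^2$, it follows that $W$ is closed under multiplication.
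\end{proof}

We arrive at our substitute for the local-global principle of \cite{Meh19}. It is less general than that principle, but it suffices for all cases of Theorem \ref{T:main}.

\begin{thm}\label{T:lgp}
Let $(K,v)$ be henselian of rank $1$, with $vK$ countable and $\car(Kv)=0$. Let $F/K$ be a function field in one variable, and let $\vf$ be an anisotropic form over $F$ which contains $\la1,1\ra$ and has dimension at least $3$. Then there exist an algebraic extension $L/F$ and an extension $w$ of $v$ to $L$ such that $\vf_L$ is anisotropic and $1+\mfm_w\subseteq\sq L$.
\end{thm}
\begin{proof}
Inside an algebraic closure of $F$, Zorn's Lemma provides a maximal extension $L/F$ over which $\vf$ is anisotropic. Then $-1\notin\sq L$. By (Q3), $L$ has no extension of degree $3$, so all its elements are cubes.

We replace $K$ by its relative algebraic closure in $L$. This preserves the hypotheses on $(K,v)$, by (V1) and (V2), and we still have $\trdeg(L/K)=1$. Now every element of $\mfm_v$ is a cube in $K$, and hence a product of two elements of $\mfm_v$. In view of Proposition \ref{P:valuation}, it remains to verify $(\ast)$.

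Suppose that $a,b\in L$ satisfy $\pi=ab\in\mfm_v$ and $1+a,1+b\notin\sq L$. Then $a,b\neq0$. If one of $a,b$ were in $K$, then both would be, and one would lie in $\mfm_v$, contradicting Hensel's Lemma. So $a$ and $b$ are transcendental over $K$, and $L/K(a)$ is algebraic. By maximality, $\vf$ is isotropic over the proper extensions $L(\sqrt{1+a})$ and $L(\sqrt{1+\pi a^{-1}})$ of $L$. Lemma \ref{L:quat} then produces a quaternion division algebra which contradicts Proposition \ref{P:split} for $t=a$.
\end{proof}

\section{Lifting bounds on Pythagoras numbers}

In this section we deduce Theorem \ref{T:main}. The passage from rank $1$ to arbitrary rank follows the plan of the proof of \cite[Theorem 5.8]{BDGMZ}.

\begin{thm}\label{T:equality}
Every henselian valued field $(K,v)$ with $\car(Kv)\neq2$ satisfies $\wt p(K)=\wt p(Kv)$.
\end{thm}
\begin{proof}
Let $E/Kv$ be a function field in one variable. We write it as a finite tower of simple algebraic extensions of $Kv(X)$, the residue field of the Gauss extension of $v$ to $K(X)$. Adjoining successively roots of monic lifts of the minimal polynomials, we obtain by (V2) a finite extension of $K(X)$ with residue field $E$. By (V1), it has a henselian algebraic extension $L$ with residue field $E$. Lemmas \ref{L:residue} and \ref{L:union} give $p'(E)=p'(L)\leq\wt p(K)$. Hence $\wt p(Kv)\leq\wt p(K)$.

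We now put $d=\wt p(Kv)$ and prove that $\wt p(K)\leq d$, where we may assume that $d<\infty$. If $Kv$ is nonreal, then the same two lemmas give
\[p'(F)\leq s(K)+1=p'(Kv)\leq d\]
for every extension $F/K$. So let $Kv$ be real. Then $\car(Kv)=0$. Moreover $d\geq3$, because $Kv(X)(\sqrt{-1-X^2})$ has level $2$.

\emph{Case 1: $v$ has rank $1$ and $vK$ is countable.} Suppose that $p'(F)>d$ for a function field in one variable $F/K$. Choose $\vf$ as in Lemma \ref{L:witness}, and then $(L,w)$ as in Theorem \ref{T:lgp}. By (V2) we have $\trdeg(Lw/Kv)\leq1$. So Lemmas \ref{L:residue} and \ref{L:union} lead to the contradiction
\[d<p'(L)=p'(Lw)\leq\wt p(Kv)=d.\]

\emph{Case 2: $\dim_\qq(\qq\otimes vK)<\infty$.} Then $vK$ is countable. By (V3), there are fields $K=K_0,K_1,\dots,K_n=Kv$ such that $K_{i+1}$ is the residue field of a henselian rank-$1$ valuation on $K_i$ with countable value group. They are all real, by Lemma \ref{L:residue}. Case 1 yields $\wt p(K_0)\leq\dots\leq\wt p(K_n)=d$.

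\emph{Case 3: $v$ is arbitrary.} Since $\qq\subseteq\mco_v$, the ring $\mco_v$ contains a maximal subfield $k$. This field maps onto $Kv$. Indeed, a residue outside its image would have a lift $x$ with $k(x)\subseteq\mco_v$: take any lift if the residue is transcendental over $k$, and otherwise use Hensel's Lemma to lift it to a root of its minimal polynomial over $k$.

The field $K$ is the directed union of the relative algebraic closures $K'$ in $K$ of the finitely generated subextensions of $K/k$. Each $K'$ is henselian with residue field $Kv$, and $\dim_\qq(\qq\otimes vK')<\infty$, by (V1) and (V2). So $\wt p(K')\leq d$ by Case 2. Consider a function field in one variable $F=K(z_1,\dots,z_m)$. For all sufficiently large $K'$, the field $K'(z_1,\dots,z_m)$ has transcendence degree $1$ over $K'$, and $F$ is the directed union of these fields. Lemma \ref{L:union} now gives $p'(F)\leq d$.
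\end{proof}

\begin{cor}\label{C:bound}
Let $(K,v)$ be a henselian valued field with $\car(Kv)\neq2$. For any $d\in\nat$ which is not a power of $2$, the following are equivalent:
\begin{enumerate}[$(i)$]
\item All function fields in one variable $F/K$ satisfy $p(F)\leq d$.
\item All function fields in one variable $E/Kv$ satisfy $p(E)\leq d$.
\end{enumerate}
\end{cor}
\begin{proof}
If $F$ is a nonreal field with $p(F)\leq d$, then $s(F)\leq d$, and hence $s(F)<d$ by (Q4). Thus, for every field $F$, the conditions $p(F)\leq d$ and $p'(F)\leq d$ are equivalent. So $(i)$ says that $\wt p(K)\leq d$ and $(ii)$ says that $\wt p(Kv)\leq d$, and Theorem \ref{T:equality} applies.
\end{proof}

The subform $\la1,1\ra$ in Theorem \ref{T:lgp} serves only to ensure that $-1\notin\sq L$. This hypothesis cannot simply be dropped from Proposition \ref{P:valuation}: if $L$ is quadratically closed, $L\neq K$ and $v$ is non-trivial, then $(\ast)$ holds, but $W=\mco_v\cup(L\setminus K)$ is not a ring. In that example, however, every extension $w$ of $v$ satisfies $1+\mfm_w\subseteq\sq L$. A positive answer to the following question would extend our proof of Theorem \ref{T:lgp} to all anisotropic forms of dimension at least $3$.

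\begin{qu}
Let $(K,v)$ be as in Proposition \ref{P:valuation} and let $L/K$ be any field extension satisfying $(\ast)$. Does $v$ extend to a valuation $w$ on $L$ with $1+\mfm_w\subseteq\sq L$?
\end{qu}

\end{document}
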